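# Coherence for cartesian bicategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the coherence problem for cartesian bicategories and cartesian equipments. Two canonical 2-cells agree in every cartesian bicategory if and only if they agree in profunctors. We describe the 2-cells of the free structure and show that, over a relational signature, their equality is decidable. The same results hold with Frobenius objects, which correspond to groupoids. The proof uses Patterson's span-indexed products to represent a composite of proarrows by a single comonad.

## 1. The problem and the results

Carboni and Walters [CW] introduced cartesian bicategories in the locally ordered case. Carboni, Kelly, Walters and Wood [CKWW] gave the general definition, which covers relations, spans and profunctors.

The *coherence problem* asks when two 2-cells built from this structure are equal in every cartesian bicategory, and what the free structure looks like. The authors of [CKWW] remark that it is tempting to believe that all coherence conditions follow automatically from the universal properties. They go on to verify the conditions for a symmetric monoidal bicategory. But not all canonical diagrams commute (Example 7.1), so a criterion is needed.

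**Previous results.**

- Bonchi, Seeber and Sobociński [BSS] treat the locally ordered case in which every object is Frobenius. They describe the free structure by hypergraphs and prove completeness for sets and relations. In that setting parallel 2-cells are automatically equal.
- Lack, Walters and Wood [LWW] treat the case in which every object is both Frobenius and separable. They represent each 1-cell by a comonad and characterize bicategories of spans.
- For related structures, Malkiewich and Ponto [MP] prove coherence for a family of canonical isomorphisms in indexed symmetric monoidal categories. Clarke, Scherer and Zeilberger [CSZ] describe free bifibrations, on which no products or Beck–Chevalley conditions are imposed.

I know of no earlier completeness theorem or decision procedure for equality of 2-cells in general cartesian bicategories, or in Frobenius ones.

**New results.** The terminology is defined in §§2–3, 6 and 7. A theory may mark any of its objects as Frobenius or separable. In profunctors, these markings mean "groupoid" and "preorder".

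**Theorem A (completeness).** *Two parallel formal cells of a theory are equal in all models if and only if they are equal in all models in profunctors.*

**Theorem B (the free structure).** *Let Σ be a signature. Every formal proarrow is isomorphic to a layered one. A layered $G:X\nrightarrow Y$ presents a profunctor model $M_G$ with a generic element $g\in M_GG(a_0,a_n)$. For every formal $H:X\nrightarrow Y$, evaluation at $g$ is a bijection*
$$\{\text{2-cells }G\to H\text{ in the free structure}\}\;\cong\;M_GH(a_0,a_n).$$

**Theorem C (decidability).** *Over a relational signature, the 2-cells $G\to H$ between layered proarrows are the drawings of the graph $H$ in the graph $G$, modulo sliding. Existence and equality of 2-cells are decidable.*

Nasu [N] identifies Frobenius cartesian equipments with elementary existential fibrations. So the Frobenius case also says that the groupoid model is complete for equality of proofs in that fibrational form of regular logic.

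**Method.** Patterson [P1], following Paré, indexes a product of proarrows by a span rather than a set. He shows that such products commute with composition when the adjacent legs of the spans are bijections, and calls this property *iso-strong*. We use it to show that certain composites of proarrows are products. Diagonals and swaps then supply comultiplications and distributive laws, whose axioms can be checked on projections. This replaces the discreteness hypothesis of [LWW].

## 2. Products of families

We work in pseudo double categories and suppress associators and unitors. Proarrows $P:X\nrightarrow Y$ compose in diagrammatic order, written $PQ$, with units $U_X$. A cell is *over* $(f,g)$ if its left and right sides are $f$ and $g$. It is *globular* if both are identities. We write $\alpha\odot\beta$ for horizontal composition of cells and $\beta\alpha$ for vertical composition.

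A finite family of cells $\pi_k:L\to P_k$ over $(f_k,g_k)$ is **cartesian** if every family of cells $\alpha_k:Q\to P_k$ over $(f_ku,g_kv)$ factors through it by a unique cell $\langle\alpha_k\rangle:Q\to L$ over $(u,v)$. We then write
$$L=\bigwedge_kP_k(f_k,g_k).$$
When the $f_k$ and $g_k$ are product projections, this is Patterson's span-indexed product. Two facts are immediate:

- A single globular cartesian cell is invertible.
- (*Pasting.*) If each family $(\pi_{kl}:P_k\to P_{kl})_l$ is cartesian, then $(\pi_k)_k$ is cartesian if and only if $(\pi_{kl}\pi_k)_{k,l}$ is.

A **cartesian equipment** is a double category satisfying the following.

- **(E1)** Its category of objects and arrows has finite products.
- **(E2)** Every finite $\bigwedge_kP_k(f_k,g_k)$ exists.
- **(E3)** Let $(p_j),(q_j),(r_j)$ be finite product cones. Then $(U_{q_j})$ is cartesian. If $(\pi_j)$ over $(p_j,q_j)$ and $(\pi'_j)$ over $(q_j,r_j)$ are cartesian, so is $(\pi_j\odot\pi'_j)$.

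This is the usual notion [A], since the object in (E2) is a restriction of a parallel product.

We use two standard facts about equipments [S, §4]. Put $f_!=U(f,1)$ and $f^*=U(1,f)$, with cartesian cells $j^f:f_!\to U$ and $j_f:f^*\to U$.

- The cell $j^f\odot P\odot j_g:f_!Pg^*\to P$ is cartesian.
- Cells $\gamma:L\to S$ over $(f,g)$ correspond bijectively to globular cells $\bar\gamma=j_f\odot\gamma\odot j^g:f^*Lg_!\to S$.

Call $\gamma$ **opcartesian** if $\bar\gamma$ is invertible. In that case every cell out of $L$ over $(f,g)$ equals $\alpha\gamma$ for a unique globular $\alpha$. Opcartesian cells are closed under vertical composition.

**Lemma 2.1 (iso-strength; after [P1, §§7–8]).** *Let $(\pi_j:L\to P_j)$ over $(f_j,q_j)$ and $(\pi'_j:L'\to Q_j)$ over $(q_j,g_j)$ be cartesian. If $(q_j)$ is a product cone, then $(\pi_j\odot\pi_j')$ is cartesian.*

*Proof.* Let $P$ and $Q$ be the parallel products of the $P_j$ and the $Q_j$, and put $f=\langle f_j\rangle$, $g=\langle g_j\rangle$. By pasting, $L\cong f_!P$ and $L'\cong Qg^*$, compatibly with the projections. So $LL'\to PQ$ is cartesian. Paste it with the family given by (E3). ∎

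**Lemma 2.2.** *Let $A=B\times Z$, with projections $p,q$. Suppose that*

- *$L:W\nrightarrow A$ has a cartesian family consisting of a cell $u:L\to U_B$ with right side $p$ and cells $\alpha_k$ with right side $q$;*
- *$L':A\nrightarrow W'$ has a cartesian family consisting of a cell $v:L'\to U_Z$ with left side $q$ and cells $\beta_l$ with left side $p$.*

*Then:*

1. *The cells $\alpha_k\odot v$ and $u\odot\beta_l$ together form a cartesian family on $LL'$.*
2. *If there is just one $\beta$, and it is over $(p,1)$, then it is opcartesian. The same holds for a single $\alpha$ over $(1,q)$.*

*Proof.* (1) Gather the $\alpha_k:L\to P_k$ into one cell $\alpha:L\to\bigwedge_kP_k(f_k,1)$ over $(1,q)$. Similarly gather the $\beta_l$ into one cell $\beta$. The pairs $(u,\alpha)$ and $(\beta,v)$ are cartesian by pasting. Apply Lemma 2.1 and paste again.

(2) Apply (1) with $L=p^*$, $u=j_p$ and no $\alpha_k$. The globular cell $j_p\odot\beta$ is cartesian, hence invertible. For $\alpha$, take $L'=q_!$ instead. ∎

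The bicategory of a cartesian equipment is cartesian [P2, Theorem 5.7]. The following converse lets us work with equipments throughout. A *map* is a left adjoint 1-cell.

**Lemma 2.3.** *Every cartesian bicategory $\mathbf B$ is biequivalent to the bicategory of a cartesian equipment in which every map is isomorphic to some $f_!$.*

*Proof.* Let $\mathcal K$ be the 2-category of pseudofunctors $\mathrm{Map}(\mathbf B)^{op}\to\mathbf{Cat}$ that are equivalent to representables. Since $\mathrm{Map}(\mathbf B)$ has finite bicategorical products, $\mathcal K$ is closed under pointwise finite products, and these are strict. Choose a biequivalence $J:\mathcal K\to\mathrm{Map}(\mathbf B)$.

Form the double category with the objects and arrows of $\mathcal K$, whose proarrows are the 1-cells $JX\to JY$, and whose cells over $(f,g)$ are the 2-cells $P\,(Jg)\to(Jf)\,Q$ [S, Appendix C]. It satisfies (E1).

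By taking mates, its cells are the 2-cells $P\to(Jf)\,Q\,(Jg)^*$. The functors $(Ju)(-)(Jv)^*$ are right adjoints, so they preserve local products. Hence the local product of the $(Jf_k)P_k(Jg_k)^*$ gives (E2).

For product projections this formula is the tensor product of [CKWW, §3]. The binary and nullary comparisons in (E3) are the constraints of that tensor and its unit, since both are determined by the projections. They are invertible by the definition of a cartesian bicategory. ∎

Thus any choice of objects, maps and 1-cells in $\mathbf B$ can be made, up to equivalence, in a cartesian equipment.

## 3. Formal cells

### Frobenius and separable objects

For the diagonal $d:X\to X^2$ we may take
$$d^*=U_X(p_1,1)\wedge U_X(p_2,1),\qquad d_!=U_X(1,p_1)\wedge U_X(1,p_2).$$
Put $w_{ij}=\pi_i\odot\pi_j:d^*d_!\to U_X$. The cell $\eta=\langle1,1\rangle\odot\langle1,1\rangle:U_X\to d^*d_!$ over $(d,d)$ satisfies $w_{ij}\eta=1$.

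The object $X$ is **Frobenius** [WW] if the cell
$$\varphi=\langle w_{11},w_{21},w_{22}\rangle:d^*d_!\to U_X(p_1,p_1)\wedge U_X(p_2,p_1)\wedge U_X(p_2,p_2)$$
is invertible. It is **separable** [LWW] if $\langle1,1\rangle:U_X\to U_X\wedge U_X$ is invertible.

### Syntax

A **signature** consists of a small category $\mathcal T$ with finite products, a set of generating proarrows between its objects, and two sets of objects marked Frobenius and separable. An **atom** is a generating proarrow or a unit $U_X$. **Formal proarrows** are built from atoms by composition and finite $\bigwedge$.

**Formal cells** are built by vertical composition, horizontal composition and tupling from:

- identities, the cells $U_f$, and projections;
- associators, unitors and their inverses;
- inverses of the comparison cells $\langle U_{q_j}\rangle$ and $\langle\pi_j\odot\pi'_j\rangle$ of (E3);
- the inverses required by the markings.

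A **theory** Σ may also have generating cells with atomic codomain, and equations between parallel formal cells with atomic codomain. For example, monads, their modules, and pseudomonoids whose structure 1-cells are maps are described by theories.

A **model** $M$ in a cartesian equipment consists of a finite-product-preserving functor on $\mathcal T$ and interpretations of the generators that satisfy the markings and equations. After choosing the objects in (E2), it assigns values $MP$ and $M\alpha$ to all formal proarrows and cells.

Let $\mathbb F(\Sigma)$ have the objects and arrows of $\mathcal T$ and the formal proarrows. Its cells are the formal cells, with parallel ones identified when they agree in all models. It is a cartesian equipment: the required operations are in the syntax, and the required equations hold in every model. Each model extends uniquely to a strict double functor on $\mathbb F(\Sigma)$ that preserves the chosen structure.

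We call $\mathbb F(\Sigma)$ the *free structure*. Its bicategory is cartesian, so the canonical constructions of [CKWW] are all given by formal cells.

### Profunctors

In the equipment $\mathbb{P}\mathrm{rof}$, a proarrow $X\nrightarrow Y$ is a functor $X^{op}\times Y\to\mathbf{Set}$. Composition is by coends, with elements written $[s,t]$. A family is cartesian exactly when it induces bijections $L(x,y)\cong\prod_kP_k(f_kx,g_ky)$. We compose morphisms of a category diagrammatically, with a dot.

**Lemma 3.1.** *Suppose a category $X$ has an operation*
$$m:X(a,c)\times X(b,c)\times X(b,e)\to X(a,e),$$
*natural in all four variables, with $m(1,1,1)=1$. Then $X$ is a groupoid.*

*Proof.* Given $g:b\to c$, put $g'=m(1_c,g,1_b)$. Naturality gives
$$g\cdot g'=m(g,g,1_b)=m(1_b,1_b,1_b)=1_b,\qquad g'\cdot g=m(1_c,g,g)=m(1_c,1_c,1_c)=1_c.\quad∎$$

Taking $m=w_{12}\varphi^{-1}$ recovers the known fact that Frobenius categories are groupoids. Conversely, for a groupoid, $\varphi$ has inverse $(f,g,h)\mapsto[(f,g),(1,g^{-1}\cdot h)]$. The separable categories are the preorders.

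## 4. A profunctor model from a comonad

This section adapts Paré's representable lax functors [Pa] and the familiar method of logical relations.

Let $C:A\nrightarrow A$ be a comonad, with globular cells $\varepsilon:C\to U_A$ and $\delta:C\to CC$. For $P:X\nrightarrow Y$ and arrows $x:A\to X$, $y:A\to Y$, let $\Gamma P(x,y)$ be the set of cells $C\to P$ over $(x,y)$. Put
$$s*t=(s\odot t)\delta,\qquad 1_x=U_x\varepsilon.$$
The comonad laws make $*$ associative and unital. Interchange and functoriality of $U$ give
$$(\alpha\odot\beta)(s*t)=\alpha s*\beta t,\qquad U_f1_x=1_{fx}.\tag{1}$$

Hence the arrows $A\to X$ are the objects of a category $NX$ with hom-sets $\Gamma U_X(x,x')$. Each $\Gamma P$ is a profunctor, and each cell induces a map of profunctors. Cartesian families become products of profunctors. By (E1) and (E3), the functor $X\mapsto NX$ preserves finite products.

If $X$ is Frobenius, apply Lemma 3.1 to $m(f,g,h)=w_{12}\varphi^{-1}\langle f,g,h\rangle$. Since $\langle1_x,1_x,1_x\rangle=\varphi\eta1_x$, we have $m(1,1,1)=1$, so $NX$ is a groupoid. If $X$ is separable, every parallel pair $\langle f,g\rangle$ factors through $\langle1,1\rangle$, so $NX$ is a preorder.

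Now let $C$ lie in $\mathbb F(\Sigma)$, and put $Nr=\Gamma r$ for each generating proarrow $r$. This makes $N$ a profunctor model of the signature.

Let $h:M\to N$ be a morphism of such models. That is, $h$ is a natural transformation of functors $\mathcal T\to\mathbf{Cat}$ together with compatible maps $Mr\to Nr$. Extend it from atoms to maps of profunctors $h_P:MP(x,y)\to\Gamma P(hx,hy)$ by
$$h_{PQ}[s,t]=h_Ps*h_Qt,\qquad h_{\bigwedge P_k}\big((s_k)_k\big)=\langle h_{P_k}s_k\rangle.$$
The first formula respects the coend relation because $*$ is associative. Write $\theta_P:NP\to\Gamma P$ for the maps obtained from $h=1_N$. Interpret each generating cell $\omega:P\to r$ in $N$ by $s\mapsto\omega\,\theta_P(s)$.

**Lemma 4.1.** *Suppose that $h=1_N$, or that Σ is just a signature. Then every formal cell $\alpha:P\to Q$ satisfies*
$$h_Q(M\alpha(s))=\alpha\,h_P(s).\tag{2}$$
*Moreover, $N$ is a model of the theory Σ.*

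*Proof.* Induct on $\alpha$.

- For generating cells, projections and the cells $U_f$, (2) holds by definition.
- Identities and vertical composites are immediate.
- Tuples are checked after composing with each projection.
- Horizontal composites follow from (1).
- Associators follow from associativity of $*$. Unitors follow because $h_P$ is a map of profunctors.
- If $\alpha$ and $M\alpha$ are invertible, then (2) for $\alpha$ gives (2) for $\alpha^{-1}$.

Finally, $\theta_r$ is the identity on each atom $r$. So by (2), $N\alpha$ depends only on the class of $\alpha$ in $\mathbb F(\Sigma)$ whenever $\alpha$ has atomic codomain. Hence $N$ satisfies the equations of Σ. ∎

## 5. The generic comonad of a path

**Theorem 5.1.** *Let $R_i:X_{i-1}\nrightarrow X_i$, for $1\le i\le n$, be proarrows in a cartesian equipment $\mathbb E$. There are a comonad $C$ on an object $A$, arrows $x_i:A\to X_i$, and cells $r_i\in\Gamma R_i(x_{i-1},x_i)$ with the following properties.*

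1. *The cell $c=r_1*\dots*r_n:C\to R_1\cdots R_n$ is opcartesian.*
2. *Let $M:\mathbb E\to\mathbb{P}\mathrm{rof}$ be a strict double functor preserving finite products and cartesian families. Given objects $a_i\in MX_i$ and elements $e_i\in MR_i(a_{i-1},a_i)$, there are $a\in MA$ and $\gamma\in MC(a,a)$ with*
$$\varepsilon\gamma=1_a,\qquad\delta\gamma=[\gamma,\gamma],\qquad x_ia=a_i,\qquad r_i\gamma=e_i.$$

In (2), arrows and cells act through $M$.

*Proof.* For $n=0$, take $A=X_0$, $C=U_A$ and $c=1$. For the inductive step, suppose that $C$ is a comonad on $B$ that works for $R_1,\dots,R_n$. Let $R_{n+1}:X_n\nrightarrow Z$ be the next proarrow.

Put $R=(x_n)_!R_{n+1}$, with its cartesian cell $\nu=j^{x_n}\odot R_{n+1}:R\to R_{n+1}$. On $A=B\times Z$, with projections $p,q$, define
$$K=C(p,p)\wedge U_Z(q,q),\qquad T=U_A(1,1)\wedge R(p,q).$$
Call their projections $(\kappa,\omega)$ and $(\varepsilon_T,\rho)$. The proarrow $T$ is the one used in [LWW, §4] for discrete objects. Our new comonad will be $KT$.

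The proarrow $K$ is the product of the comonads $C$ and $U_Z$. Its structure is determined by
$$U_p\varepsilon_K=\varepsilon\kappa,\quad U_q\varepsilon_K=\omega,\quad(\kappa\odot\kappa)\delta_K=\delta\kappa,\quad(\omega\odot\omega)\delta_K=\omega.$$

**Step 1: certain composites are products.** Let $\mathcal S$ be the category of proarrows $L:A\nrightarrow A$ equipped with a globular cell $\varepsilon_L:L\to U_A$. It is monoidal under composition, and its unit is terminal. So any factor of a composite can be *deleted* by applying its $\varepsilon$. We write $d_L$ for the deletion that keeps only the factor $L$.

Call $L\in\mathcal S$ *good* if $U_q\varepsilon_L$, together with some cells $\beta_l$ having left side $p$, forms a cartesian family. The object $K$ is good by definition, and $KK$ is good by Lemma 2.1. The object $T$ is good because $(U_p\varepsilon_T,U_q\varepsilon_T,\rho)$ is cartesian.

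Let $L$ be good. Apply Lemma 2.2(1) to $T$ and $L$, with $u=U_p\varepsilon_T$ and $v=U_q\varepsilon_L$. It gives the cartesian family
$$U_q\varepsilon_{TL},\qquad\rho\,d_T,\qquad(\beta_l\,d_L)_l$$
on $TL$. Thus $TL$ is good. Since $\varepsilon_{TL}=\varepsilon_Ld_L$, pasting also shows that
$$(\rho\,d_T,\ d_L)\ \text{ is a cartesian family on }TL.\tag{3}$$

A morphism $E\to T$ in $\mathcal S$ amounts to a cell $E\to R$ over $(p,q)$. So (3) implies that **$d_T$ and $d_L$ exhibit $TL$ as the product of $T$ and $L$ in $\mathcal S$.** This applies to $L=T,\ K,\ TT,\ TK$ and $KK$.

**Step 2: the comonad.** Let $\delta_T:T\to TT$ be the diagonal. It is counital by definition. It is coassociative because both maps $T\to TTT$ have all three projections equal to the identity.

Let $\lambda:KT\to TK$ be the unique morphism of $\mathcal S$ with
$$(T\odot\varepsilon_K)\lambda=\varepsilon_K\odot T,\qquad(\varepsilon_T\odot K)\lambda=K\odot\varepsilon_T.\tag{4}$$
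These are the counit axioms for a distributive law. The other two axioms are
$$(T\odot\delta_K)\lambda=(\lambda\odot K)(K\odot\lambda)(\delta_K\odot T),$$
$$(\delta_T\odot K)\lambda=(T\odot\lambda)(\lambda\odot T)(K\odot\delta_T).$$
The first has codomain the product of $T$ and $KK$. By (4), both sides have components $d_T$ and $\delta_Kd_K$. The second has codomain the product of $T$, $T$ and $K$. Both sides have components $d_T,d_T,d_K$. So both axioms hold.

By Beck's theorem [B], $C'=KT$ is a comonad with
$$\delta'=(K\odot\lambda\odot T)(\delta_K\odot\delta_T).$$
Equations (4) also give
$$(d_K\odot d_K)\delta'=\delta_Kd_K,\qquad(d_K\odot d_T)\delta'=1_{KT}.\tag{5}$$

Put $x_i'=x_ip$ and $r_i'=r_i\kappa d_K$ for $i\le n$. Put $x'_{n+1}=q$ and $r'_{n+1}=\nu\rho d_T$. The cell $\kappa d_K$ preserves counits and comultiplications, so $r'_1*\dots*r'_n=c\kappa d_K$. By (5),
$$c'=r'_1*\dots*r'_{n+1}=c\kappa\odot\nu\rho.$$

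**Step 3: $c'$ is opcartesian.** Let $Q=U_B(1,p)\wedge R(1,q):B\nrightarrow A$, with second projection $\sigma$. Let $\tau=\langle U_p\varepsilon_T,\rho\rangle:T\to Q$, over $(p,1)$. Then
$$c'=(c\odot\nu)\,(C\odot\sigma)\,(\kappa\odot\tau).$$
Each factor is opcartesian:

- The pairs $(\kappa,\omega)$ and $(\tau,U_q\varepsilon_T)$ are cartesian. By Lemma 2.1, so is $(\kappa\odot\tau,\ \omega\odot U_q\varepsilon_T)$. By Lemma 2.2(2), $\kappa\odot\tau$ is opcartesian.
- By Lemma 2.2(2), $\sigma$ is opcartesian. The transpose of $C\odot\sigma$ is $C\odot\bar\sigma$, which is therefore invertible.
- The transpose of $c\odot\nu$ is $\bar c\odot R_{n+1}$, which is invertible by induction.

This proves (1).

**Step 4: elements.** Let $b\in MB$ and $\gamma\in MC(b,b)$ be given by induction. Put $z=a_{n+1}$ and $a=(b,z)$, and regard $e_{n+1}$ as an element of $MR(b,z)$. Let
$$\gamma_K=(\gamma,1_z)\in MK(a,a),\qquad\gamma_T=(1_a,e_{n+1})\in MT(a,a).$$
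Both have counit $1_a$. The definition of $\delta_K$ gives $\delta_K\gamma_K=[\gamma_K,\gamma_K]$. By (3), elements of $M(TT)$ and $M(TK)$ are determined by their deletions. Hence
$$\delta_T\gamma_T=[\gamma_T,\gamma_T],\qquad\lambda[\gamma_K,\gamma_T]=[\gamma_T,\gamma_K].$$
So $\gamma'=[\gamma_K,\gamma_T]$ satisfies all the equations in (2). ∎

## 6. Proofs of Theorems A and B

A **layer** is a formal proarrow $\bigwedge_kP_k(f_k,g_k)$ in which every $P_k$ is an atom. A **layered** proarrow is a nonempty composite of layers.

**Lemma 6.1.** *Every formal proarrow is globularly isomorphic in $\mathbb F(\Sigma)$ to a layered one.*

*Proof.* Induct on the proarrow. Only the case $\bigwedge_kP_k(f_k,g_k)$ needs an argument. After padding with units, write $P_k\cong L_{k1}\cdots L_{kn}$ with $n$ independent of $k$.

For $0<i<n$, take the product over $k$ of the $i$th intermediate objects, with projections $q_{ki}$. Put $q_{k0}=f_k$ and $q_{kn}=g_k$. By pasting, $L_i=\bigwedge_kL_{ki}(q_{k,i-1},q_{ki})$ is isomorphic to a layer. Repeated use of Lemma 2.1 gives $L_1\cdots L_n\cong\bigwedge_kP_k(f_k,g_k)$. ∎

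**Proof of Theorem A.** Suppose that $\alpha,\beta:G\to H$ agree in all profunctor models. By factoring them through a restriction of $H$, we may assume they are globular. By Lemma 6.1, we may assume that $G=L_1\cdots L_n$ is layered.

Apply Theorem 5.1 to this path in $\mathbb F(\Sigma)$, and let $N$ be the model associated with the resulting comonad. Each $\theta_{L_i}$ is bijective, because $L_i$ is a product of atoms. Put
$$s=[\theta^{-1}r_1,\dots,\theta^{-1}r_n]\in NG(x_0,x_n),$$
so that $\theta_Gs=c$. Lemma 4.1 gives
$$\alpha c=\theta_H(N\alpha(s))=\theta_H(N\beta(s))=\beta c.$$
Since $c$ is opcartesian, $\alpha=\beta$ in $\mathbb F(\Sigma)$. The converse is trivial. ∎

**The model $M_G$.** Let Σ be a signature. Let $G=L_1\cdots L_n$, where
$$L_i=\bigwedge_kP_{ik}(f_{ik},g_{ik}):X_{i-1}\nrightarrow X_i.$$
Define $M_G$ to be the profunctor model freely generated by objects $a_i$ of type $X_i$ and elements $e_{ik}$ of type $P_{ik}(f_{ik}a_{i-1},g_{ik}a_i)$. It exists because profunctor models of a signature are the models of a finite-limit theory.

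Put $e_i=(e_{ik})_k$ and $g=[e_1,\dots,e_n]$. This is the analogue of Chandra and Merlin's canonical database, as used in [BSS].

**Proof of Theorem B.** Write $M=M_G$, and take $C,x_i,r_i,c$ and $N$ as in the previous proof. Let $h:M\to N$ send $a_i$ to $x_i$ and $e_{ik}$ to $\pi_kr_i$. Then $h_Gg=c$. By (2), $h_H(M\alpha(g))=\alpha c$, and this determines $\alpha$. So evaluation at $g$ is injective.

For surjectivity, take $a$ and $\gamma$ from Theorem 5.1(2). Define
$$\ell_P:\Gamma P(u,v)\to MP(ua,va),\qquad\ell_P(\xi)=M\xi(\gamma).$$
The equations for $\gamma$ give
$$\ell(1_u)=1_{ua},\qquad\ell(\xi*\zeta)=[\ell\xi,\ell\zeta],\qquad\ell(\alpha\xi)=M\alpha(\ell\xi).$$
So on atoms, $\ell$ is a morphism of models $N\to M$. The composite $\ell h$ fixes the generators of $M$, hence is the identity. By induction on $P$, it follows that $\ell_Ph_P=1$ for every formal $P$.

Now let $s\in MH(a_0,a_n)$. Since $c$ is opcartesian, $h_Hs=\alpha c$ for some globular $\alpha:G\to H$. Therefore
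$$s=\ell(\alpha c)=M\alpha(\ell c)=M\alpha(g).\quad∎$$

## 7. Graphs and the proof of Theorem C

A signature is **relational** if $\mathcal T$ is the free finite-product category on a set of sorts and only sorts are marked.

Use (E3) to split units of products into units of sorts. A layered $G$ is then a finite directed acyclic hypergraph. Its vertices are the coordinates of $X_0,\dots,X_n$, with those of $X_0$ and $X_n$ forming the boundary. Each unit atom is a *wire* between two vertices. Each generating atom is a *box* with a list of inputs and a list of outputs.

The universal property identifies $M=M_G$ explicitly. For an unmarked sort $X$, the category $MX$ is free on the graph of vertices and wires of that sort. For a Frobenius sort, take the free groupoid instead. If the sort is separable, pass to the preorder reflection. Call the morphisms of these categories *paths*. For a generator $r$,
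$$Mr(\vec u,\vec v)=\coprod_{\text{boxes }b\text{ labelled }r}\ \prod_i\mathrm{Path}(u_i,\mathrm{in}_ib)\times\prod_j\mathrm{Path}(\mathrm{out}_jb,v_j).\tag{6}$$

For layered $H$, an element of $MH(a_0,a_n)$ is therefore represented by a **drawing** of $H$ in $G$. A drawing sends:

- vertices to vertices of the same sort, fixing the boundary;
- wires to paths;
- boxes to boxes with the same label, with a connecting path at each input and output as in (6).

The coend relation is generated by **slides**. Suppose an interior vertex of $H$ is drawn at $u'$, and all paths arriving at it have the form $s\cdot w$ for one path $w:u\to u'$. Then we may move the vertex to $u$, replace each arriving $s\cdot w$ by $s$, and replace each departing $t$ by $w\cdot t$. Theorem B now gives the description in Theorem C.

**Existence.** There are finitely many assignments of vertices and boxes. For each, the existence of the required paths is a reachability question in a finite graph.

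**Equality.** The reduction to globular cells between layered proarrows is effective. Every formal cell acts computably on representatives: the inverses in (E3) regroup tuples, inverse unitors insert identities, and $\varphi^{-1}$ was given in §3. So it suffices to decide whether two drawings are related by slides.

Slides do not change the assignment of boxes. Once that assignment is fixed, (6) splits the problem into one problem for each sort $X$. If $MX$ is finite, exhaustive search decides it.

Otherwise $MX$ is a free groupoid. The two drawings are then labellings $\phi,\psi$ in $MX$ of one finite graph, whose edges are the wires and connecting paths. Its boundary vertices and box ports are pinned. The drawings are equivalent exactly when there are morphisms $t_v:\phi v\to\psi v$, equal to identities at pinned vertices, such that
$$\phi(e)\cdot t_{v'}=t_v\cdot\psi(e)\qquad\text{for every edge }e:v\to v'.$$

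On a connected component, one $t_v$ determines all the others along a spanning tree. If the component has a pinned vertex, we check the remaining equations by reducing words. If it has none, we first check that $\phi v$ and $\psi v$ are connected. The remaining equations then ask whether two finite lists in a free group are simultaneously conjugate. This is decidable, indeed in any torsion-free hyperbolic group [BH]. ∎

If no sort is marked, $M_G$ is finite. So in that case finite categories and finite profunctors suffice to test every equation.

**Example 7.1.** Let $\top$ denote an empty $\bigwedge$, and put
$$G=\top_{1,X^2}\,\Big(\bigwedge_{i,j\in\{1,2\}}U_X(p_i,p_j)\Big)\,\top_{X^2,1}:1\nrightarrow1.$$
Then $M_GX$ is the four-element poset $\{a,b<c,d\}$. Drawings of $G$ in itself are monotone self-maps. The four automorphisms admit no nontrivial slides. Every other map has its image in a subposet with a greatest or least element, so it slides to a constant, and all constants are equivalent. Thus $G$ has **exactly five** canonical endomorphisms.

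If $X$ is marked Frobenius, $M_GX$ is equivalent to the group $\mathbb Z$, and endomorphisms of $G$ are classified by degree. The half-turn $a\leftrightarrow b$, $c\leftrightarrow d$ has degree one. So it equals the identity in every Frobenius cartesian bicategory, including relations and spans, but not in profunctors.

## 8. Consequences and a limit

**Corollary 8.1.** *Over a signature, a globular formal cell is invertible in all models if and only if it is invertible in all profunctor models.*

*Proof.* Let $\alpha:G\to H$ be invertible in all profunctor models, with $H$ layered. Apply $(M_H\alpha)^{-1}$ to the generic element of $H$. By Theorem B, the result corresponds to a formal $\beta:H\to G$ with $\alpha\beta=1$. Then $\beta\alpha=1$ in all profunctor models, so Theorem A applies. ∎

Trimble [T] has asked which Beck–Chevalley conditions should be assumed over a finite-product base. Corollary 8.1 determines which are forced. For a square $fp=gq$ in $\mathcal T$, the cell $p^*q_!\to U(f,g)$ is invertible in all cartesian equipments exactly when it is invertible under every finite-product-preserving functor $\mathcal T\to\mathbf{Cat}$. For Frobenius equipments, replace $\mathbf{Cat}$ by groupoids.

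The next corollary removes the Frobenius hypothesis from the completeness theorem of [BSS].

**Corollary 8.2.** *Over an unmarked relational signature, an inequality $G\le H$ holds in all locally ordered cartesian bicategories if and only if it holds for monotone relations between finite posets.*

*Proof.* Assume the inequality holds for finite posets, with $G$ layered. Replace each $M_GX$ by its reachability poset, and each $M_Gr$ by its support. By induction, every formal $P$ then denotes the support of $M_GP$. Hence $M_GH(a_0,a_n)$ is nonempty, and Theorem B supplies a formal cell $G\to H$. The converse is trivial. ∎

Corollary 8.2 does not extend to implications between inequalities. Monotone relations satisfy
$$U\le RS\quad\Longrightarrow\quad U\le R\,(U\wedge SR)\,S.$$
Indeed, if $R(a,y)$ and $S(y,a)$, then $(y,y)\in U\wedge SR$.

For a counterexample, let $Q$ be the rationals with their usual order and topology. Let $D$ be the rationals with the discrete order and topology. Take finite products of these as objects, and coordinate reindexings as arrows. Proarrows are the open relations that are down-closed in the source and up-closed in the target. Cells are inclusions.

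Composition is relational, with units given coordinatewise by $<$ on $Q$ and $=$ on $D$. The unit laws follow from openness and monotonicity. Intersections of preimages give (E2), and (E3) holds coordinatewise. So this is a locally ordered cartesian equipment.

Let $R:Q\nrightarrow D$ and $S:D\nrightarrow Q$ both be the relation $<$. Then $RS=U_Q$, while $U_D\wedge SR$ is empty, so the implication fails.
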